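# Maximizing Firth's Adjusted Likelihood: A Sharp Threshold for Uniqueness and Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firth's estimate in logistic regression maximizes the likelihood after multiplication by Jeffreys' prior. It is known to exist for every full-rank design. We determine a sharp threshold for its uniqueness and for its computation in polynomial time, in terms of the estimated variances $v_i$ of the fitted log-odds.

If a root of Firth's equations has $v_i\le2$ for all $i$, then it is the unique global maximizer, and a concave program finds it in polynomial time. More generally, it suffices that the bias-corrected fitted probabilities lie in $[0,1]$. The condition holds with high probability for a broad class of random designs with a number $p$ of covariates proportional to the sample size $n$. The optimality criterion extends to multinomial and Cox regression.

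The constant 2 cannot be increased. For every $\varepsilon>0$ there can be $2^{p/2}$ global maximizers, all with $v_i\le2+\varepsilon$, and approximate maximization is NP-hard even when all maximizers are known to satisfy this bound. For completely separated data it is NP-hard to come within $n^{1-\varepsilon}$ of the maximum adjusted log-likelihood, although the zero vector always comes within $n\log2$.

## 1. Introduction

Binary responses $y_1,\dots,y_n$ are observed with covariates $x_i\in\mathbb R^p$, the rows of a matrix $X$ of rank $p$. Binomial data are included by repeating rows. The logistic model has

$$\eta_i=x_i'\beta,\qquad \pi_i=\frac{e^{\eta_i}}{1+e^{\eta_i}},\qquad w_i=w(\eta_i)=\pi_i(1-\pi_i).$$

With $b(\eta)=\log(1+e^\eta)$, the log-likelihood and the information are

$$\ell(\beta)=\sum_i\{y_i\eta_i-b(\eta_i)\},\qquad I(\beta)=\sum_iw_ix_ix_i'. \tag{1}$$

The maximum likelihood estimate (MLE) is biased, and it is infinite when the data are separated (Albert and Anderson, 1984). Firth (1993) removed the leading bias by maximizing the adjusted log-likelihood

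$$f(\beta)=\ell(\beta)+\tfrac12\log\det I(\beta). \tag{2}$$

Since Heinze and Schemper (2002), this has been a standard method for rare events and separated data. Programs such as `logistf` and `brglm2` solve $\nabla f=0$ by local iteration and report the root as the estimate.

Firth (1993, Section 3.3) sketched an argument that the maximizer exists and is unique. Existence has since been proved by Kosmidis and Firth (2021) and Ogawa and Tomo (2023). Uniqueness has not, and the obstacle is that the adjustment in (2) need not be concave in $\beta$. The cost of computation has been studied by experiment, with conflicting reports (Sur and Candès, 2019; Kosmidis and Zietkiewicz, 2023). Rigon and Aliverti (2023) proposed an easier, concave objective, which defines a different estimator. We know of no earlier finite-sample criterion for a root of Firth's equations to be the global maximizer, and of no result on the complexity of maximizing (2).

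The answers to both questions depend on

$$v_i=x_i'I(\beta)^{-1}x_i, \tag{3}$$

the squared standard error of the $i$th fitted log-odds. Consider data sets for which a global maximizer has $\max_iv_i\le\tau$. **For $\tau\le2$ the maximizer is unique and computable in polynomial time. For every $\tau>2$ there can be exponentially many maximizers, and finding one is NP-hard.**

The positive half rests on the observation of Kosmidis and Firth (2021, Theorem 2) that the adjustment is concave as a function of the probabilities. They used this to describe shrinkage. It does not by itself give uniqueness, because the probability vectors allowed by the model do not form a convex set. We remove that constraint with Lagrange multipliers, which turn out to be the bias-corrected fitted probabilities.

Section 2 develops the criterion and the algorithm, and extends the criterion to multinomial and Cox models. Section 3 verifies it for random designs. Section 4 shows that the threshold is sharp and then treats complete separation.

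## 2. The Adjusted Likelihood on the Probability Scale

A small example shows that some condition is needed. Take $\eta=\alpha+zx$, with one success in 16 trials at $x=0$ and a single failure at each of $x=\pm1$. The MLE is finite. Writing $w_\pm=w(\alpha\pm z)$,

$$f=\alpha-16b(\alpha)-b(\alpha+z)-b(\alpha-z)+\tfrac12\log\{16w(\alpha)(w_++w_-)+4w_+w_-\}.$$

On the line $z=0$ this equals $2\alpha-20b(\alpha)$ plus a constant, which is largest at $\pi=1/10$. At that point

$$\partial^2f/\partial z^2=(4-44w)/9=1/225>0.$$

Hence no maximizer has $z=0$. Since $f$ is even in $z$, there are two maximizers with slopes of opposite sign. The best point with $z=0$ is itself a root of Firth's equations, and it is a saddle.

### 2.1 Corrected Probabilities and Certified Roots

Differentiating (2) gives

$$\nabla f(\beta)=\sum_i(y_i-\tilde\pi_i)x_i,\qquad \tilde\pi_i=\pi_i-\tfrac12v_iw_i(1-2\pi_i). \tag{4}$$

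The second derivative of $\pi_i$ with respect to $\eta_i$ is $w_i(1-2\pi_i)$. Thus $\tilde\pi_i$ is the fitted probability less the usual second-order bias caused by a variance $v_i$ in $\eta_i$.

Call a root of $\nabla f=0$ **certified** if $0\le\tilde\pi_i\le1$ for all $i$. Because

$$\tilde\pi_i=\pi_i\{1-\tfrac12v_i(1-\pi_i)(1-2\pi_i)\},\qquad 1-\tilde\pi_i=(1-\pi_i)\{1-\tfrac12v_i\pi_i(2\pi_i-1)\},$$

this is the same as

$$v_i\,\max(\pi_i,1-\pi_i)\,|1-2\pi_i|\le2,\qquad i=1,\dots,n. \tag{5}$$

In particular, a root with $\max_iv_i\le2$ is certified.

Two general facts will be used throughout. First, $f$ attains its maximum (Ogawa and Tomo, 2023, Theorem 1). Second, $w_i\le1/4$ implies $I(\beta)\preceq I(0)$, so that

$$f(\beta)-f(0)\le\ell(\beta)-\ell(0)\le n\log2. \tag{6}$$

### 2.2 Global Optimality of a Certified Root

Let $\hat\beta$ be a certified root, with fitted probabilities $\hat\pi$, and put $\lambda_i=\tilde\pi_i(\hat\beta)\in[0,1]$. For an arbitrary vector $q\in(0,1)^n$, define

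$$J(q)=\sum_iq_i(1-q_i)x_ix_i',$$

$$H(q)=\sum_i\{\lambda_i\log q_i+(1-\lambda_i)\log(1-q_i)\}+\tfrac12\log\det J(q). \tag{7}$$

By (4), $X'y=X'\lambda$. Hence $\sum y_i\eta_i=\sum\lambda_i\eta_i$ for every $\beta$. Also $\lambda_i\eta_i-b(\eta_i)=\lambda_i\log\pi_i+(1-\lambda_i)\log(1-\pi_i)$. Therefore

$$f(\beta)=H(\pi(\beta))\qquad\text{for all }\beta. \tag{8}$$

The last term of (7) is concave in $q$, because $q_i(1-q_i)$ is concave and $\log\det$ is concave and increasing. The $i$th term of the sum has second derivative

$$-\lambda_i/q_i^2-(1-\lambda_i)/(1-q_i)^2\le-1.$$

This is where $0\le\lambda_i\le1$ is needed. Finally,

$$\frac{\partial H}{\partial q_i}=\frac{\lambda_i-q_i}{q_i(1-q_i)}+\tfrac12(1-2q_i)\,x_i'J(q)^{-1}x_i. \tag{9}$$

By the definition of $\tilde\pi_i$, all $n$ of these derivatives vanish at $q=\hat\pi$. So $\hat\pi$ maximizes $H$ over the whole cube, and strong concavity gives

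$$H(q)\le f(\hat\beta)-\tfrac12\|q-\hat\pi\|^2,\qquad q\in(0,1)^n. \tag{10}$$

The map $\beta\mapsto\pi(\beta)$ is one-to-one, so (8) and (10) prove the following.

**Theorem 1.** *If $\hat\beta$ is a certified root, then for every $\beta$,*

$$f(\beta)\le f(\hat\beta)-\tfrac12\|\pi(\beta)-\pi(\hat\beta)\|^2.$$

*In particular, a root with $\max_iv_i\le2$ is the unique global maximizer of $f$.*

The same argument applies to profile likelihoods. If $\hat\beta$ is stationary for $f$ on an affine subspace, then $\sum(y_i-\lambda_i)\eta_i$ is constant on that subspace, and (8) holds there up to a constant. Condition (5) then makes $\hat\beta$ the unique maximizer on the subspace.

### 2.3 A Concave Program for the Estimate

Theorem 1 recognizes a root once it has been found. To find it, we let the probabilities vary separately from $\beta$ and define

$$F(\beta,q)=\sum_i\min\{y_i\eta_i+\log(1-q_i),\ (y_i-1)\eta_i+\log q_i\}+\tfrac12\log\det J(q). \tag{11}$$

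This function is jointly concave on $\mathbb R^p\times(0,1)^n$. At $q=\pi(\beta)$ both entries of the $i$th minimum equal $y_i\eta_i-b(\eta_i)$. Hence $F(\beta,\pi(\beta))=f(\beta)$ and $\sup F\ge\max f$.

**Theorem 2.**

(a) *$\sup F=\max f$ if and only if a certified root exists.*

(b) *There is an algorithm that takes $y$, a rational matrix $X$ and a positive integer $k$, runs in time polynomial in $k$ and the input length, and has the following property. Whenever a certified root $\hat\beta$ exists, it returns $\beta$ with $\|\beta-\hat\beta\|\le2^{-k}$ and $f(\beta)\ge f(\hat\beta)-2^{-k}$.*

*Proof.* Suppose $\hat\beta$ is certified. Bound the $i$th minimum in (11) by the average of its entries with weights $1-\lambda_i$ and $\lambda_i$. The linear terms sum to $\sum(y_i-\lambda_i)\eta_i=0$, so

$$F(\beta,q)\le H(q)\le f(\hat\beta)-\tfrac12\|q-\hat\pi\|^2. \tag{12}$$

Thus $\sup F=\max f$.

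Conversely, suppose that equality holds and that $\hat\beta$ maximizes $f$. Then $(\hat\beta,\hat\pi)$ maximizes $F$, so zero is a supergradient there. The supergradients of a minimum of two tied smooth concave functions are the convex combinations of their gradients. Hence there is $\lambda\in[0,1]^n$ for which (9) vanishes at $\hat\pi$. This says that $\lambda=\tilde\pi(\hat\beta)$, and proves (a).

For (b), we first bound a certified root. We have $w(\eta)\eta^2=(t/\cosh t)^2\le1$, where $t=\eta/2$. By the Cauchy–Schwarz inequality,

$$\eta_i^2\le v_i\,\hat\beta'I(\hat\beta)\hat\beta=v_i\sum_jw_j\eta_j^2\le nv_i.$$

If $|\eta_i|\ge\log3$, then (5) gives $v_i\le16/3$. So $|\eta_i|\le3n$ in all cases, and $(\hat\beta,\hat\pi)$ lies in the polytope

$$Q=\{(\beta,q):\ |x_i'\beta|\le3n,\ \ 2^{-6n}\le q_i\le1-2^{-6n}\text{ for all }i\}.$$

On $Q$ the function $F$ has a Lipschitz constant of polynomial bit length, since $x_i'J(q)^{-1}x_i\le1/\{q_i(1-q_i)\}$. It can also be evaluated to $t$ bits in time polynomial in $t$ and the input length. For a concave function with these two properties on a full-dimensional rational polytope, the ellipsoid method finds a point within $2^{-t}$ of the maximum value in polynomial time (Grötschel, Lovász and Schrijver, 1988, Section 4.3). By (12), that point has $\|q-\hat\pi\|^2\le2^{1-t}$.

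Return a rational approximation to

$$\beta=(X'X)^{-1}X'\operatorname{logit}(q).$$

This formula gives $\hat\beta$ at $q=\hat\pi$. The logit is $2^{6n+1}$-Lipschitz on the range of $q_i$, and the norm of $(X'X)^{-1}X'$ has polynomial bit length. Also $\|\nabla f\|\le2\sum\|x_i\|$, by (4) and $v_iw_i\le1$. Taking $t$ to be $2k$ plus a polynomial in the input length gives both claims. ∎

### 2.4 Multinomial and Cox Regression

Now suppose that observation $i$ selects one of finitely many vectors $x_{ij}$, with probabilities $\pi_{ij}\propto\exp(x_{ij}'\beta)$. Label the selected vector $x_{i0}$, so that $\ell=\sum_i\log\pi_{i0}$, and assume that the differences $x_{ij}-x_{i0}$ span $\mathbb R^p$. This covers multinomial and conditional logistic regression. It also covers Cox's partial likelihood without ties, where $j$ runs over a risk set. Bull, Mak and Greenwood (2002) and Heinze and Schemper (2001) introduced the adjustment (2) for the multinomial and Cox models.

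For strictly positive probability vectors $q_i$, put

$$\bar x_i(q)=\sum_jq_{ij}x_{ij},\qquad J(q)=\sum_i\Big\{\sum_jq_{ij}x_{ij}x_{ij}'-\bar x_i(q)\bar x_i(q)'\Big\}.$$

Then $I(\beta)=J(\pi(\beta))$. At $q=\pi(\beta)$, define

$$d_{ij}=(x_{ij}-\bar x_i)'I^{-1}(x_{ij}-\bar x_i),\qquad \bar d_i=\sum_j\pi_{ij}d_{ij},\qquad \tilde\pi_{ij}=\pi_{ij}\{1-\tfrac12(d_{ij}-\bar d_i)\}.$$

**Theorem 3.** *A root of $\nabla f=0$ at which all $\tilde\pi_{ij}\ge0$ is the unique global maximizer of $f$. The condition holds whenever*

$$(x_{ij}-x_{ik})'I^{-1}(x_{ij}-x_{ik})\le2\qquad\text{for all }i,j,k,$$

*that is, whenever every fitted log-odds or log hazard ratio within an observation has estimated variance at most 2.*

*Proof.* The derivative of $\frac12\log\det J$ in $q_{ij}$ at $q=\pi$ is $d_{ij}/2$, plus a term that does not depend on $j$. Also $\nabla\pi_{ij}=\pi_{ij}(x_{ij}-\bar x_i)$. Hence

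$$\nabla f=\sum_i\Big(x_{i0}-\sum_j\tilde\pi_{ij}x_{ij}\Big),\qquad \sum_j\tilde\pi_{ij}=1.$$

Let $\lambda=\tilde\pi$ at the root $\hat\beta$, and let $H(q)=\sum_{i,j}\lambda_{ij}\log q_{ij}+\frac12\log\det J(q)$. As in (8), $f(\beta)=H(\pi(\beta))$ for all $\beta$. At $\hat\pi$, the quantity $\lambda_{ij}/\hat\pi_{ij}+d_{ij}/2=1+\bar d_i/2$ does not depend on $j$. So $\hat\pi$ is stationary for $H$ on the product of simplices.

For any $q$ and $q^*$, with $\Delta_i=\bar x_i(q)-\bar x_i(q^*)$,

$$J\Big(\frac{q+q^*}2\Big)=\frac{J(q)+J(q^*)}2+\frac14\sum_i\Delta_i\Delta_i'. \tag{13}$$

Thus $H$ is concave and is maximized at $\hat\pi$.

If $\beta\ne\hat\beta$, strict concavity of $\ell$ gives $\nabla\ell(\beta)\ne\nabla\ell(\hat\beta)$. So some $\Delta_i\ne0$ for the pair $\pi(\beta),\hat\pi$. By (13), $H$ at their midpoint strictly exceeds the average of its two values, which rules out $f(\beta)=f(\hat\beta)$.

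Finally, $\bar x_i$ is a convex combination of the $x_{ik}$. The displayed condition therefore gives $d_{ij}\le2$, and hence $\tilde\pi_{ij}\ge0$. ∎

## 3. Random Designs With Many Covariates

We return to binary responses. Condition (5) does not involve the dimension, so it can be verified when $p$ is proportional to $n$.

Let the pairs $(x_i,y_i)$ be independent copies of $(x,y)$. An invertible linear change of covariates changes $f$ by a constant and leaves the $v_i$ unchanged, so we take $E\,xx'$ to be the identity. The logistic model need not be correct. We assume only that the two classes overlap, in the sense that for some $a\in(0,1)$,

$$P\{(2y-1)x'u\le-a\}\ge a\qquad\text{for every unit vector }u. \tag{14}$$

**Theorem 4.** *There is $c>0$, depending only on $a$, such that the following holds when $p\le cn$. With probability at least*

$$1-8e^{-cn}-nP(\|x\|^2>cn),$$

*the matrix $X$ has rank $p$, and $f$ has a unique global maximizer, at which $\max_iv_i\le2$.*

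*Proof.* Put $s_i=(2y_i-1)x_i$. By the Vapnik–Chervonenkis inequality (Devroye, Györfi and Lugosi, 1996, Theorem 12.5 and Chapter 13), the empirical frequencies of all half-spaces under the $s_i$ are within $a/8$ of their probabilities, except on an event of probability at most

$$8\{en/(p+1)\}^{p+1}e^{-na^2/2048}.$$

For small $c$ this is at most $8e^{-cn}$. We work outside that event.

For every unit vector $u$, at least $7an/8$ indices have $s_i'u\le-a$. Thus $X$ has rank $p$, and

$$-\ell(\beta)=\sum_ib(-s_i'\beta)\ge\tfrac78a^2n\|\beta\|.$$

By (6), any global maximizer $\hat\beta$ has $\ell(\hat\beta)\ge-n\log2$. Hence $\|\hat\beta\|\le a^{-2}$.

By Chebyshev's inequality, $P(|x'u|>2a^{-1/2})\le a/4$ for every unit $u$, so the corresponding empirical frequency is at most $a/2$. Apply this in the direction of $\hat\beta$. It follows that for each unit $u$, at least $3an/8$ indices satisfy both $|x_i'u|\ge a$ and $|x_i'\hat\beta|\le2a^{-5/2}$. Therefore

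$$u'I(\hat\beta)u\ge\kappa n,\qquad \kappa=\tfrac38a^3w(2a^{-5/2}).$$

Choose $c\le2\kappa$. If every $\|x_i\|^2\le cn$, then $v_i\le\|x_i\|^2/(\kappa n)\le2$, and Theorem 1 applies. ∎

For example, take Gaussian covariates, with or without an intercept, and a correct model with $E(x'\beta_0)^2\le\gamma^2$. Since $E(x'u)^4\le3$, the Paley–Zygmund inequality gives $P(|x'u|\ge1/2)\ge3/16$. Also $P(|x'\beta_0|>4\gamma)\le1/16$. So (14) holds with $a=1/\{8(1+e^{4\gamma})\}$, and for $p\le cn/2$ the failure probability is exponentially small in $n$.

## 4. Multiplicity and Hardness Beyond the Threshold

### 4.1 A Two-Parameter Example

We rescale the example of Section 2 so that its variances approach 2. Let $\theta=(\alpha,z)$, and let $m$ be a positive integer. At the design point $(1,0)$ there are $8m^2$ trials with $m$ successes. At each of $(1,1)$ and $(1,-1)$ there are $m$ trials with no successes. We call this data set a *block*.

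Write $\ell_0$, $I_0$ and $g=\ell_0+\frac12\log\det I_0$ for the block's log-likelihood, information and adjusted log-likelihood. The function $\ell_0$ tends to $-\infty$ as $\|\theta\|\to\infty$, so the MLE is finite. The function $g$ is even in $z$. Let $z_*=1.316\ldots$ be the positive solution of $\cosh z_*=2$.

**Lemma 1.** *As $m\to\infty$, uniformly over the global maximizers of $g$,*

$$|z|\to z_*\qquad\text{and}\qquad I_0(\theta)^{-1}\to\operatorname{diag}(0,2).$$

*Proof.* Put $N=8m$, $\alpha_0=-\log(N-1)$ and $u=\alpha-\alpha_0$. The log-likelihood of the trials at $(1,0)$ is a constant minus $m\psi_m(u)$, where

$$\psi_m(u)=N\log\{1+(e^u-1)/N\}-u.$$

This function is convex and nonnegative, vanishes at 0, and converges pointwise to $e^u-1-u$. With $w_\pm=w(\alpha\pm z)$, put

$$T=m\{b(\alpha+z)+b(\alpha-z)\},\qquad W=m(w_++w_-).$$

Then

$$I_0=\begin{pmatrix}mNw(\alpha)+W&m(w_+-w_-)\\ m(w_+-w_-)&W\end{pmatrix},\qquad \det I_0=mNw(\alpha)W+4m^2w_+w_-. \tag{15}$$

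Up to a constant depending only on $m$, $g$ equals

$$G=-m\psi_m(u)-T+\tfrac12\log(\det I_0/m).$$

At $(\alpha_0,z_*)$ we have $T\to1/2$, $W\to1/2$ and $Nw(\alpha_0)\to1$. Hence

$$\max G\ge G_*-o(1),\qquad G_*=-\tfrac12-\tfrac12\log2.$$

For an upper bound, note that $W\le T$, because $w\le b$. Also $4m^2w_+w_-\le W^2$, and $Nw(\alpha)\le e^{|u|}$ because $|(\log w)'|\le1$. Thus $\det I_0/m\le Te^{|u|+T/m}$, and

$$G\le\Big\{\frac{|u|}2-m\psi_m(u)\Big\}+\Big\{\frac12\log T-\Big(1-\frac1{2m}\Big)T\Big\}. \tag{16}$$

The second brace is at most $G_*+o(1)$, and it can approach $G_*$ only if $T\to1/2$. For each fixed $t>0$, convexity of $\psi_m$ makes the first brace tend to $-\infty$ uniformly on $|u|\ge t$. Along any sequence of maximizers, therefore, $u\to0$. The first brace is then at most $o(1)$, which forces $T\to1/2$.

Since $mb(\alpha+|z|)\le T$, we have $\alpha+|z|\to-\infty$. So $b(\alpha\pm z)$ and $w_\pm$ are both asymptotic to $e^{\alpha\pm z}$. As $me^\alpha\to1/8$, it follows that $T\sim W\sim\frac14\cosh z$. Hence $\cosh z\to2$ and $W\to1/2$.

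In (15), the upper left entry tends to infinity and the off-diagonal entry is bounded by $W$. This gives the limit of the inverse. ∎

The variances at the three design points thus tend to $0$, $2$ and $2$. Take $r$ blocks with separate parameters, so that $p=2r$. The adjusted log-likelihood is then $\sum_jg(\theta_j)$, and the sign of each $z_j$ can be chosen freely. This proves the following.

**Theorem 5.** *For every $\varepsilon>0$ there is a constant $C$ such that, for every even $p$, some data set with $n\le Cp$, covariates in $\{0,\pm1\}$ and a finite MLE has at least $2^{p/2}$ global maximizers of $f$. All of its global maximizers satisfy $\max_iv_i\le2+\varepsilon$.*

### 4.2 Coupled Blocks

Weak coupling of the blocks turns the choice of signs into a maximum cut problem. We use the following result of Berman and Karpinski (1999). There is $\zeta>0$ such that, unless P = NP, no polynomial-time algorithm finds, in every 3-regular graph on $r$ vertices, a cut within $\zeta r$ edges of the maximum.

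**Theorem 6.** *For every $\varepsilon>0$ there are $c,C>0$ and a finite set $\mathcal X$ of rationals with the following property. Consider data sets with covariates in $\mathcal X$, $n\le Cp$, a finite MLE, and $\max_iv_i\le2+\varepsilon$ at every global maximizer. Unless P = NP, no polynomial-time algorithm performs either of these tasks on all such data sets:*

(a) *find $\beta$ with $f(\beta)\ge\max f-cp$;*

(b) *find $\beta$ that is within 1, in every coordinate, of some global maximizer.*

*Proof.* We choose constants $\rho$, $m$, $\gamma$, $\delta$ and $c$, in that order. None of them depends on the graph.

**Step 1: constants.** Fix $\rho\le\min(\varepsilon,1/4)$. Let $U$ be the open set of $\theta$ satisfying

$$\big||z|-z_*\big|<\rho,\qquad |(I_0^{-1})_{22}-2|<\rho,\qquad x'I_0^{-1}x<2+\rho\ \text{ at the three design points}.$$

By Lemma 1, we can fix $m$ so that $U$ contains every maximizer of $g$. Let $g_*=\max g$, and define

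$$g_\delta(\theta)=\ell_0(\theta)+\tfrac12\log\det\{I_0(\theta)+\operatorname{diag}(0,3\delta^2)\}.$$

For $\delta\le1$ the determinant is bounded above, so $g_\delta\le g_*-1$ outside a fixed compact set. On that compact set $g_\delta\to g$ uniformly as $\delta\to0$. Since $g<g_*$ off $U$, there is $\gamma>0$ such that, for all small $\delta$,

$$g_\delta(\theta)\le g_*-\gamma\qquad\text{for }\theta\notin U. \tag{17}$$

Take a rational $\delta\in(0,1/2]$ satisfying (17) and $15\delta^2\le\gamma/2$.

**Step 2: the data.** Given a 3-regular graph on $r$ vertices, give vertex $j$ its own block, with parameter $\theta_j=(\alpha_j,z_j)$. For each edge $\{j,k\}$, add one success and one failure with linear predictor $\delta(z_j+z_k)$. Then $p=2r$, $n=(8m^2+2m+3)r$, the covariates lie in $\{0,\pm1,\delta\}$, and the MLE is finite. Up to a constant,

$$f(\beta)=\sum_j\ell_0(\theta_j)+\tfrac12\log\det(D+E)-\Gamma. \tag{18}$$

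Here $D$ is block diagonal with blocks $I_0(\theta_j)$. If $e_j$ is the unit vector for the coordinate $z_j$, the other two terms are

$$E=\sum_{\{j,k\}}2w\big(\delta(z_j+z_k)\big)\,\delta^2(e_j+e_k)(e_j+e_k)',\qquad \Gamma=\sum_{\{j,k\}}2\log\cosh\frac{\delta(z_j+z_k)}2.$$

Since $2w\le1/2$ and every degree is 3,

$$0\preceq E\preceq3\delta^2\sum_je_je_j'. \tag{19}$$

**Step 3: blocks outside $U$ can be repaired.** Given $\beta$, let $B=\{j:\theta_j\notin U\}$, and let $A$ be its complement. Form $\beta^+$ by replacing each $\theta_j$, $j\in B$, with a maximizer of $g$. A superscript $+$ denotes evaluation at $\beta^+$. We claim that

$$f(\beta^+)\ge f(\beta)+\gamma|B|/2. \tag{20}$$

Fischer's determinant inequality and (19) give

$$\det(D+E)\le\det(D_A+E_{AA})\prod_{j\in B}\det\{I_0(\theta_j)+\operatorname{diag}(0,3\delta^2)\}.$$

At $\beta^+$, the Schur complement of the $A$ block is at least $D_B^+$, because $E^+\succeq0$. Hence

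$$\det(D^++E^+)\ge\det(D_A+E^+_{AA})\det D_B^+.$$

The matrices $E_{AA}$ and $E^+_{AA}$ differ only through the edges from $A$ to $B$. There are at most $3|B|$ such edges, and each changes one diagonal entry by at most $\delta^2/2$. On $U$ we have $(I_0^{-1})_{22}<3$. Concavity of $\log\det$ therefore gives

$$\tfrac12\log\det(D_A+E_{AA})\le\tfrac12\log\det(D_A+E^+_{AA})+\tfrac94\delta^2|B|.$$

Every term of $\Gamma$ is nonnegative. At $\beta^+$ each is at most $\delta^2(z_j+z_k)^2/4\le4\delta^2$, so $\Gamma^+\le\Gamma+12\delta^2|B|$. Substituting these bounds in (18),

$$f(\beta^+)-f(\beta)\ge\sum_{j\in B}\{g_*-g_\delta(\theta_j)\}-15\delta^2|B|.$$

With (17), this proves (20).

In particular, every global maximizer has all of its blocks in $U$. Since $I\succeq D$, its variances are at most $2+\rho$ for the block observations and at most $6\delta^2<2$ for the edge observations. So the data set belongs to the class in the theorem.

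**Step 4: the remaining choice is a cut.** Let $\operatorname{cut}(\beta)$ count the edges joining $\{j:z_j>0\}$ to its complement. Suppose that all blocks lie in $U$. The constants implied by $O(\cdot)$ below are absolute.

By (19), $D^{-1}E$ has at most $r$ nonzero eigenvalues, all in $[0,9\delta^2]$. The diagonal entry of $E$ at $z_j$ is $\frac32\delta^2+O(\delta^4)$. Consequently

$$\begin{aligned}\tfrac12\log\det(D+E)-\tfrac12\log\det D&=\tfrac12\operatorname{tr}(D^{-1}E)+O(\delta^4r)\\&=\tfrac32\delta^2r+O\{(\rho+\delta^2)\delta^2r\}.\end{aligned}$$

An uncut edge contributes $\delta^2z_*^2$ to $\Gamma$ and a cut edge contributes 0, each up to $O\{(\rho+\delta^2)\delta^2\}$. Thus, for a constant $K$ not depending on $\beta$,

$$f(\beta)=K+\sum_jg(\theta_j)+\delta^2z_*^2\operatorname{cut}(\beta)+O\{(\rho+\delta^2)\delta^2r\}. \tag{21}$$

Now let $\beta$ be any vector with $f(\beta)\ge\max f-cp$. By (20), $|B|\le4cr/\gamma$, and $\beta^+$ also satisfies $f(\beta^+)\ge\max f-cp$. Use (21) to compare $\beta^+$ with a vector whose blocks maximize $g$ and whose signs give a maximum cut. Since $\operatorname{cut}(\beta)\ge\operatorname{cut}(\beta^+)-3|B|$ and $z_*>1$,

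$$\operatorname{MaxCut}-\operatorname{cut}(\beta)\le\Big\{O(\rho+\delta^2)+\frac{2c}{\delta^2}+\frac{12c}\gamma\Big\}r.$$

Choosing $\rho$, then $\delta$, then $c$ small enough makes the right side less than $\zeta r$. This proves (a).

A global maximizer has $|z_j|>z_*-1/4>1$ for every $j$. Any vector as in (b) therefore defines the same cut as that maximizer, and (b) follows. ∎

### 4.3 Completely Separated Data

Suppose that $(2y_i-1)x_i'u>0$ for some $u$ and all $i$. At a certified root, the terms of $\sum(y_i-\tilde\pi_i)x_i'u=0$ are all nonnegative, which forces $\tilde\pi=y$. So under complete separation a certified root is exceptional. In the worst case, even the trivial bound (6), attained by reporting $\beta=0$, can hardly be improved.

**Theorem 7.** *Fix $\varepsilon\in(0,1)$. Unless P = NP, no polynomial-time algorithm finds $\beta$ with $f(\beta)\ge\max f-n^{1-\varepsilon}$ for every completely separated data set with integer covariates of at most $n$ bits.*

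*Proof.* We reduce from 3-SAT. Take a formula with $r$ variables and $s$ clauses, each clause containing three distinct variables. Put $p=r+1$ and $\beta=(\alpha,z_1,\dots,z_r)$. Fix an integer $d\ge\max(2,1/\varepsilon)$, and set

$$k=(ps)^d,\qquad M=2^k,\qquad L=\log M,\qquad K=10pk.$$

All responses are successes. There are two kinds of observations.

1. For each $j$ there are two *variable rows*, with predictors $M(\alpha+z_j)$ and $M(\alpha-z_j)$.
2. For each clause there are $K$ copies of a *clause row*. Its predictor is $2\alpha$ plus the three terms $\pm z_j$, with the signs of the clause's literals.

The design has rank $p$ and is completely separated by $\beta=(1,0,\dots,0)$. The sample size is $n=2r+Ks\le12k^{1+1/d}$. As the formula grows, both $p\log n$ and $n^{1-\varepsilon}$ are $o(L)$. Formulas of bounded size can be solved directly.

By the Cauchy–Binet formula,

$$\det I=\sum_S(\det X_S)^2\prod_{i\in S}w_i, \tag{22}$$

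where $S$ runs over sets of $p$ rows. If $S$ contains $h$ variable rows, Hadamard's inequality gives $(\det X_S)^2\le7^pM^{2h}$. In particular, $\frac12\log\det I\le pL+o(L)$ for all $\beta$.

Suppose first that $\sigma\in\{\pm1\}^r$ satisfies the formula. Take $\beta=t(1,\sigma)$ with $t=\log(Ks)$. The variable rows have $\eta\ge0$ and the clause rows have $t\le\eta\le5t$. Hence $\ell\ge-2r\log2-1$.

Let $S$ consist of the $r$ variable rows with $\eta=0$ and one clause row. The $r$ variable rows are independent and annihilate $(1,\sigma)$, while the clause row does not. So $\det X_S$ is a nonzero integer multiple of $M^r$. The product of the weights in $S$ is at least $4^{-r-1}e^{-5t}$. Therefore

$$\max f\ge rL-o(L). \tag{23}$$

Next let $\beta$ be any vector with $f(\beta)\ge(r-\frac12)L$. We show that the signs of $z$ satisfy the formula. Since $f(\beta)\ge0$,

$$\sum_ib(-\eta_i)=-\ell(\beta)\le pL+o(L)\le pk.$$

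Each clause row is repeated $K$ times, so it has $b(-\eta)\le1/10$ and hence $\eta\ge1$. Each variable row has $\eta\ge-pk$, so $|z_j|\le\alpha+pk/M$. Any clause row now gives $1\le5\alpha+3pk/M$, and thus $\alpha\ge1/6$ for large $k$.

Suppose that $|z_j|\le2\alpha/3$ for some $j$. Then both rows for this variable have $\eta\ge M/18$. So does at least one row for every other variable. Every $S$ in (22) therefore either contains at most $r-1$ variable rows or contains a row with $w_i\le e^{-M/18}$. It follows that

$$\det I\le(7n)^p\{M^{2(r-1)}+M^{2p}e^{-M/18}\}.$$

This gives $f(\beta)\le(r-1)L+o(L)$, a contradiction.

Hence $|z_j|>2\alpha/3$ for all $j$. A clause violated by the signs of $z$ would then have $\eta<0$, whereas all clause rows have $\eta\ge1$. So the signs satisfy the formula.

By (23), an algorithm with error at most $n^{1-\varepsilon}=o(L)$ would return such a $\beta$ for every large satisfiable formula. It would therefore decide 3-SAT. ∎

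## 5. Conclusions

When can the output of a Firth regression be taken as the maximizer of the adjusted likelihood?

1. It is the unique maximizer if it solves the adjusted score equations and no fitted log-odds has a standard error above $\sqrt2$. The weaker condition (5) also suffices. Both can be checked from standard output, for any $n$ and $p$.

2. Whenever such a root exists, the concave program (11) finds it in polynomial time, with no need for a good starting value. Under the conditions of Theorem 4, this is the typical case even when $p$ is proportional to $n$.

3. No larger bound on the standard errors guarantees uniqueness or, unless P = NP, efficient computation. This remains so when the covariates are bounded and the MLE is finite.

The criterion is sufficient for global optimality but not necessary, and it does not exclude other roots that fail (5). The hardness results concern the global maximizer in the worst case, and they do not say that finding some root is hard. Whether the maximizer can be found efficiently for random separated designs remains open.
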